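\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Spreading Numbers over Composite Alphabets\\ via Dilated Clique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_q(d)$ be the largest size of a code that corrects one deletion in
multisets of size $d$ over $q$ symbols. Checksums give
$\alpha_q(d)\ge\frac1q\binom{d+q-1}{q-1}$, and the standard upper bound exceeds
this average by order $d^{q-2}$. We prove that for every composite $q$ with
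least prime factor $p$, the excess is $O_q(d^{q/p-1})$. This order is attained
whenever $p\mid d$. When $q$ is a prime power we also determine the coefficient
of $d^{q/p-1}$, which is that of the additive code over $\mathbb F_q$.

The conjecture that additive codes are exactly optimal in all large degrees is
nevertheless false. It fails for $q=8$, and for a set of alphabet sizes of
density one it fails by a power of $d$. The upper bounds combine signed covers
by dilated cliques with a counting form of the dilation lemma for translational
tilings. No proof depends on a computer search.
\end{abstract}

\section{Introduction}

The spreading number $\alpha_q(d)$ counts the largest set of degree-$d$
monomials in $q$ variables in which no two have a common factor of degree $d-1$.
It is the independence number of the multiset profile graph $G_q(d)$. Labeling
the variables by the elements of an abelian group of order $q$ colors this graph
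properly, so
\[
 \alpha_q(d)\ge B_q(d):=\frac1q\binom{d+q-1}{q-1}.
\]
The problem is to find how far $\alpha_q(d)$ lies above this average. Write
$q_\ell$ for the largest power of the prime $\ell$ dividing $q$. For the label
group whose Sylow subgroups are elementary abelian, the zero fiber has size
\begin{equation}\label{eq:M}
 M_q(d)=B_q(d)+\frac1q\sum_{\substack{k\mid\gcd(q,d)\\ k>1\text{ squarefree}}}
 \binom{d/k+q/k-1}{q/k-1}\prod_{\ell\mid k}(q_\ell-1);
\end{equation}
see \cite[Section~8]{Z}. The finite-tile conjecture in the same section predicts
a finite certificate for the following equality.

\begin{conjecture}[Additive optimality \cite{Z}]\label{conj}
For each $q$, one has $\alpha_q(d)=M_q(d)$ once $d$ is large enough.
\end{conjecture}

Geramita, Gregory, and Roberts solved the cases $q=3,4$ \cite{GGR}. In
particular, $\alpha_4(d)=M_4(d)$ for all $d$. Computational bounds and
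uniqueness questions were studied in \cite{CHV,BV,Mac}. Kreindel, Essayag, and
Zabokritskiy conjectured the prime case \cite{KEZ}, and Zabokritskiy proved it
for $q=5,7$ by weighted local covers \cite{Z}. Another version of that preprint,
titled \emph{Cyclic checksums are eventually optimal for multiset packings over
prime alphabets}, announces the result for all primes. We have not seen the text
of that version and use nothing from it.

This paper concerns composite alphabets. For composite $q>4$, the best upper
bound known to us is that of Kova\v{c}evi\'c and Tan \cite{KT},
\[
 \alpha_q(d)\le\frac1q\binom{d+q}{q-1}=B_q(d)+O_q(d^{q-2}).
\]
If $p$ is the least prime factor of $q$, then the excess in \eqref{eq:M} is at
most of order $d^{q/p-1}$. That exponent also governs the deviations of other
syndrome classes \cite{KEZ}.

Our first result shows that the same exponent holds for arbitrary codes. For
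every composite $q$,
\begin{equation}\label{eq:main1}
 \alpha_q(d)=B_q(d)+O_q(d^{q/p-1}),
\end{equation}
and the error has exactly this order when $p\mid d$. Our second result
identifies the second term for prime powers. If $q=p^e$ with $e\ge2$, there is
$\delta=\delta(q)>0$ such that
\begin{equation}\label{eq:main2}
 \alpha_q(d)=M_q(d)+O_q(d^{q/p-1-\delta}).
\end{equation}
Our third result disproves Conjecture~\ref{conj}. For example,
$\alpha_8(d)>M_8(d)$ for every odd $d\ge3$, so the error term in
\eqref{eq:main2} cannot be deleted. Also $\alpha_{12}(d)-M_{12}(d)$ is at least
of order $d^4$ when $\gcd(d,6)=1$. Table~\ref{tab} gives some instances.

\begin{table}[htbp]
\centering
\caption{The excess $\alpha_q(d)-B_q(d)$ for some composite alphabets.}
\label{tab}
\smallskip
\begin{tabular}{@{}cccl@{}}
\toprule
$q$&bound from \cite{KT}&this paper, $p\mid d$&Conjecture~\ref{conj}\\
\midrule
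6&$O(d^4)$&$\Theta(d^2)$&open\\
8&$O(d^6)$&$\sim 7d^3/384$&false\\
9&$O(d^7)$&$\sim 4d^2/81$&open\\
12&$O(d^{10})$&$\Theta(d^5)$&false\\
25&$O(d^{23})$&$\sim d^4/15625$&open\\
\bottomrule
\end{tabular}
\end{table}

The upper bounds start from the familiar idea of weighting deletion outputs
\cite{KK,Z}, that is, the cliques $\{a+e_i\}_i$. We also weight their dilates
$\{a+ke_i\}_i$, with either sign. These are not cliques. However, if a code
meets almost every clique, then it meets almost every dilate exactly once,
provided $\gcd(k,q)=1$. For exact tilings this is the dilation lemma of Tijdeman
\cite{Tij}; see also \cite{Sze,HK,GT}. We use its Frobenius proof to count the
exceptions. The main task is to choose the weights so that each empty clique
costs the code more than it can gain from the exceptions that clique causes.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} sets up the weights and proves the dilation estimate.
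Section~\ref{sec:weights} makes the remaining weight small near every face of
the simplex with at least $q/p$ vertices. Section~\ref{sec:order} removes that
weight and proves \eqref{eq:main1}. Section~\ref{sec:pp} proves
\eqref{eq:main2} by rescaling a code until it becomes perfect.
Section~\ref{sec:counter} constructs the counterexamples.
Section~\ref{sec:fixed} records a consequence for fixed degree, and
Section~\ref{sec:end} states what remains open.

\section{Profiles, weight series, and dilated cliques}\label{sec:pre}

\begin{definition}
The vertices of $G_q(d)$ are the \emph{profiles}
$\Delta_q(d)=\{a\in\mathbb Z_{\ge0}^q:|a|=d\}$, where $|a|=\sum_i a_i$. A
profile $a\in\Delta_q(d-1)$ is an \emph{anchor}, and it is \emph{covered} by the
vertices $a+e_1,\dots,a+e_q$. Two distinct vertices are adjacent if they cover a
common anchor.
\end{definition}

We identify a power series $W=\sum_aW(a)x^a$ with its array of coefficients and
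write $\|W\|_r$ for the $\ell^r$ norm of that array. For a series $g$ in one
variable, put $g^\otimes=\prod_{i=1}^qg(x_i)$. Let
\[
 H=\prod_{i=1}^q\frac1{1-x_i},\qquad P_k=\sum_{i=1}^qx_i^k .
\]
For $f:\Delta_q(d)\to\{0,1\}$, define
\[
 \Lambda(W)=\Lambda_f(W)=\sum_{a\in\Delta_q(d)}W(a)\Bigl(f(a)-\frac1q\Bigr),
 \qquad
 v_k(a)=\sum_{i=1}^qf(a+ke_i)-1,
\]
where $v_k$ is defined on $\Delta_q(d-k)$. Then
\begin{equation}\label{eq:pair}
 \Lambda(P_kW)=\sum_{a\in\Delta_q(d-k)}W(a)v_k(a).
\end{equation}
If $f$ is the indicator of $I$, then $\Lambda(H)=|I|-B_q(d)$. The set $I$ is
independent exactly when $v_1\le0$. In that case
\[
 N:=\|v_1\|_1
\]
is the number of uncovered anchors. We call $I$ \emph{perfect} if $v_1=0$.

Our weights come from the identity
\begin{equation}\label{eq:flow}
 g^\otimes-(e^{-cx^k}g)^\otimes=P_k\int_0^c(e^{-sx^k}g)^\otimes\,ds .
\end{equation}
The coefficient of $x^j$ in $e^{-sx}/(1-x)$ is
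$E_j(s)=\sum_{i\le j}(-s)^i/i!$, and $1-s\le E_j(s)\le1$ for $0\le s\le1$.
Taking $g=1/(1-x)$ and $k=c=1$ in \eqref{eq:flow} therefore gives
\begin{equation}\label{eq:D}
 H=P_1W_*+D,\qquad D=e^{-P_1}H,\qquad W_*(a)\ge\frac1{q+1},\qquad 0\le D(a)\le1 .
\end{equation}
Below, $v^+$ and $v^-$ are the positive and negative parts of $v$.

\begin{lemma}[Dilation with defects]\label{lem:dil}
Let $f$ be the indicator of an independent set. Let $\ell\nmid q$ be prime, put
$\beta_\ell=\binom{q+\ell-2}{\ell-1}$, and let $K=k\ell^j<d$ with $j,k\ge1$.
Then
\begin{gather}
 \sum_a(1-D(a))v_K^+(a)\le\|v_K^-\|_1\le\beta_\ell^{\,j}\|v_k\|_1,\label{eq:dil1}\\
 \|v_K\|_1\le(q+2)\beta_\ell^{\,j}\|v_k\|_1.\label{eq:dil2}
\end{gather}
In particular, $\|v_k\|_1\le C_{q,k}N$ for every $k<d$ coprime to $q$.
\end{lemma}

\begin{proof}
Put $(T_kh)(a)=\sum_ih(a+ke_i)$. On integer-valued functions we have
$T_{k\ell}\equiv T_k^\ell\pmod\ell$. Since $q^{\ell-1}\equiv1\pmod\ell$,
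\[
 v_{k\ell}\equiv T_k^{\ell-1}(v_k+1)-1\equiv T_k^{\ell-1}v_k\pmod\ell .
\]
Each value of $v_k$ enters at most $|\Delta_q(\ell-1)|=\beta_\ell$ values of
$T_k^{\ell-1}v_k$. Passing from $k$ to $k\ell$ thus multiplies the number of
values not divisible by $\ell$ by at most $\beta_\ell$. The only possible
negative value of $v_K$ is $-1$, so the second inequality in \eqref{eq:dil1}
follows.

By \eqref{eq:pair} and \eqref{eq:D},
\[
 \sum_a(1-D(a))v_K(a)=\Lambda(P_KP_1W_*)=\sum_a(P_KW_*)(a)\,v_1(a)\le0 .
\]
This gives the first inequality. For $a\ne0$ we have
$1-D(a)=(P_1W_*)(a)\ge1/(q+1)$, which gives \eqref{eq:dil2}. The last assertion
follows by factoring $k$ into primes.
\end{proof}

In Sections~\ref{sec:weights}--\ref{sec:pp}, $q\ge6$ is composite, $p$ is its
least prime factor, and
\[
 m=q/p\ge3,\qquad n=q-m\ge3,\qquad t=2n/5>1 .
\]
The letter $C$ denotes constants that depend only on $q$.

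\begin{definition}
A series is \emph{rapid} if it converges in a neighborhood of the closed unit
polydisc. For $S\subseteq\{1,\dots,q\}$, put $H_S=\prod_{i\in S}(1-x_i)^{-1}$.
A series $G$ is \emph{admissible} if
\[
 G=\sum_SG_SH_S,
\]
where $G_S$ is a rapid series in the variables outside $S$. We then put
\[
 \|G\|_*=\sum_{|S|\ge m}\|G_S\|_t,\qquad \widehat G=G\prod_{i=1}^q(1-x_i).
\]
A point of $\mathbb C^q$ is \emph{balanced} if each $p$th root of unity occurs
exactly $m$ times among its coordinates.
\end{definition}

The term $G_SH_S$ is a weight concentrated near the face spanned by $S$. The
decomposition is unique, as one sees by letting the coordinates in $S$ tend to
infinity, largest $S$ first. The series $\widehat G$ is rapid, and $P_k$
vanishes at every balanced point when $p\nmid k$.

\section{Boundary weights for even and odd alphabets}\label{sec:weights}

We first replace $H$ by a series of small norm, while retaining a fixed penalty
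for each uncovered anchor. Two facts about one-variable series are needed.

\begin{lemma}\label{lem:elem}
\textup{(i)} If $0\le c_k\le2/k$ for all $k$, then every coefficient of
$\exp(-\sum_kc_kx^k)/(1-x)$ has modulus at most one.

\textup{(ii)} For $s>0$, we have
$|E_j(s)|\le\max_ks^k/k!\le e^s(2es)^{-1/2}$.
\end{lemma}

\begin{proof}
The series in (i) equals $\exp\sum_k(1/k-c_k)x^k$, which is majorized by
$\exp\sum_kx^k/k=1/(1-x)$.

The first inequality in (ii) holds for any alternating sum of a unimodal
nonnegative sequence. For the second, the function $s^{k+1/2}e^{-s}/k!$ is
largest at $s=k+\frac12$. Its maximum is $(2e)^{-1/2}$ for $k=0$ and decreases
with $k$, because $\int_{k+1/2}^{k+3/2}\log x\,dx\le\log(k+1)$.
\end{proof}

For odd $q$ we use the dilations by powers of two. Put $c_0=2$, $c_1=1$, and
$c_j=4/5$ for $j\ge2$, and define
\[
 g_j=\frac1{1-x}\exp\Bigl(-\sum_{i<j}c_ix^{2^i}\Bigr),\qquad
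 \gamma_j=\exp\Bigl(-\sum_{i<j}c_i\Bigr).
\]
The coefficients of $g_j$ tend to $\gamma_j$, which decreases geometrically with
$j$. We must show that no coefficient ever exceeds one in modulus.

\begin{lemma}[Lacunary weights]\label{lem:lac}
For $j\ge0$ and $0\le s\le c_j$, we have $\|e^{-sx^{2^j}}g_j\|_\infty\le1$.
Moreover, $\|g_j-\gamma_j/(1-x)\|_t\le C\,2^{j/t}$.
\end{lemma}

\begin{proof}
For $j\le1$, use Lemma~\ref{lem:elem}(i). Put $c=4/5$ and $\kappa=8/45$, so that
$\kappa(1+c)=c^2/2$. For $0\le\gamma\le0.05$, call a sequence $(u_i)_{i\ge0}$
\emph{$\gamma$-good} if
\[
 |u_0|\le1,\quad |u_1-\kappa u_0|\le0.37,\quad |u_2|\le0.074,\quad
 |u_i-\gamma|\le0.006\cdot4^{3-i}\quad(i\ge3).
\]
We show by induction on $j\ge2$ that $(g_j(r+2^ji))_{i\ge0}$ is
$\gamma_j$-good for each $0\le r<2^j$. This implies the $\ell^t$ bound. The
$\ell^\infty$ bound is obtained during the induction step.

For $j=2$ we have $\gamma_2=e^{-3}=0.04978\ldots$. The coefficients $\phi_i$ of
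$e^{-2x-x^2}$ satisfy $i\phi_i=-2\phi_{i-1}-2\phi_{i-2}$. Their partial sums
$g_2(0),\dots,g_2(12)$ are, to four places,
\[
 1,\ -1,\ 0,\ \tfrac23,\ -\tfrac16,\ -\tfrac1{10},\ 0.1556,\ 0.0635,\ 0.0226,\
 0.0522,\ 0.0544,\ 0.0486,\ 0.0492 .
\]
On $|x|=5/2$ we have $\Re(-2x-x^2)\le27/4$. Cauchy's estimate therefore gives
$|g_2(h)-\gamma_2|\le570\,(2/5)^h$, which suffices for $h\ge13$. All four
sequences are thus $\gamma_2$-good.

Now let $u$ be $\gamma$-good, and put
\[
 y=u_1-\kappa u_0,\qquad w_i=\sum_{h\le i}\frac{(-s)^{i-h}}{(i-h)!}\,u_h .
\]
Note that $|u_1|\le0.548$ and $|u_i|\le0.056$ for $i\ge3$. For $0\le s\le c$ we
have $|w_0|\le1$ and $|w_1|=|y+(\kappa-s)u_0|<1$. For $i\ge2$,
\[
 |w_i|\le c^2/2+0.548\,c+0.074\,e^c<1 .
\]
This is the $\ell^\infty$ bound at level $j$.

Take $s=c$ and $\gamma'=\gamma e^{-c}$. The sequences at level $j+1$ are
$(w_{2i})$ and $(w_{2i+1})$. We have
\begin{align*}
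 |w_2-\kappa w_0|&=|u_2-cy|\le0.37,\\
 |w_3-\kappa w_1|&=|u_3-cu_2+c\kappa u_1+(c\kappa-c^3/6)u_0|\le0.26,\\
 |w_4|&=\bigl|(u_4-cu_3)+\tfrac{c^2}2u_2-\tfrac{c^3}6y
        +(\tfrac{c^4}{24}-\tfrac{\kappa c^3}6)u_0\bigr|\\
      &\le0.0163+0.0237+0.0316+0.0019<0.074 .
\end{align*}
For $i\ge5$, write $u_h=\gamma+(u_h-\gamma)$ when $h\ge3$, and use
$|E_{i-3}(c)-e^{-c}|\le c^{i-2}/(i-2)!$. This gives $|w_i-\gamma'|\le b_i$,
where
\[
 b_i=\frac{c^i}{i!}+0.548\frac{c^{i-1}}{(i-1)!}+0.124\frac{c^{i-2}}{(i-2)!}
 +0.006\sum_{h=3}^i\frac{c^{i-h}}{(i-h)!}4^{3-h}.
\]
Here $b_5<0.027$, so $|w_5|<0.074$, and $b_6<0.006$. For $i\ge6$, replacing $i$
by $i+1$ multiplies each of the first three terms by at most $c/5$. It
multiplies the sum by at most $\frac14+\frac c{i-2}\le\frac12$. Hence
$b_{i+1}\le b_i/2$, and both subsequences are $\gamma'$-good.
\end{proof}

\begin{proposition}[Reduction to a small weight]\label{prop:small}
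For every $\eta>0$ there is an admissible series $G$ such that
$\|G\|_*\le\eta$, $\widehat G=1$ at all balanced points, and
\begin{equation}\label{eq:small}
 \Lambda(H)\le\Lambda(G)-\frac N{20(q+1)}+O_{q,\eta}(d^{m-2})
\end{equation}
for every independent set in $G_q(d)$.
\end{proposition}

\begin{proof}
We take $G=g^\otimes$ with $g=e^{-\phi}/(1-x)$, where $\phi$ is a polynomial
whose exponents are coprime to $q$. Then $\widehat G=1$ at balanced points.
Write $g=\gamma/(1-x)+\tilde g$, where $\gamma=e^{-\phi(1)}$ and $\tilde g$ is
entire. Thus $G$ is admissible and
\begin{equation}\label{eq:GS}
 \|G_S\|_t=\gamma^{|S|}\|\tilde g\|_t^{\,q-|S|}.
\end{equation}

After $\phi$ is fixed, we choose a large constant $L$. Call a profile
\emph{thick} if at least $m$ of its coordinates are at least $L$. In each degree
at most $d$, only $O(d^{m-2})$ profiles are not thick. All weights below are
bounded, so these profiles can be absorbed in the error term. Throughout this
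proof, $o(1)$ refers to $L\to\infty$.

\emph{Even $q$.} Here $q=2m$. Take $\phi=\lambda x$ with $\lambda\ge2$. Taylor's
theorem gives $|\tilde g(j)|\le\lambda^{j+1}/(j+1)!$. Hence
$\|\tilde g\|_1\le e^\lambda$ and
$\|\tilde g\|_\infty\le e^\lambda(2e\lambda)^{-1/2}$. Since $t>1$, it follows
that $e^{-\lambda}\|\tilde g\|_t\to0$ as $\lambda\to\infty$. By \eqref{eq:GS},
we can fix $\lambda$ so that $\|G\|_*\le\eta$.

By \eqref{eq:flow}, $H=P_1W+G$ with
$W(a)=\int_0^\lambda\prod_iE_{a_i}(s)\,ds$. The interval $[0,1]$ contributes at
least $1/(q+1)$. If $a$ is thick, then $m$ of the factors equal $e^{-s}+o(1)$,
uniformly on $[0,\lambda]$. Bound the other $m$ factors by
Lemma~\ref{lem:elem}(i) on $[1,2]$ and by Lemma~\ref{lem:elem}(ii) on
$[2,\lambda]$. This yields
\[
 W(a)\ge\frac1{2m+1}-\frac{e^{-m}}m-\frac4{m-2}(4e)^{-m/2}-o(1).
\]
The sum of the two subtracted terms, multiplied by $2m+1$, decreases with $m$
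and is less than $0.9$ at $m=3$. Now \eqref{eq:small} follows from
\eqref{eq:pair}.

\emph{Odd $q$.} Take $g=g_J$. By Lemma~\ref{lem:lac} and \eqref{eq:GS},
\[
 \|G\|_*\le C\gamma_J^m\,2^{Jn/t}\le C\,(2^{5/2}e^{-4m/5})^J .
\]
Since $2^{5/2}<e^{12/5}$, we can fix $J$ so that $\|G\|_*\le\eta$. By
\eqref{eq:flow},
\[
 H=G+\sum_{j<J}P_{2^j}W_j,\qquad
 W_j=\int_0^{c_j}(e^{-sx^{2^j}}g_j)^\otimes\,ds .
\]
At a thick profile, $m$ factors of the integrand equal $\gamma_je^{-s}+o(1)$.
The others have modulus at most one by Lemma~\ref{lem:lac}. Hence
\[
 W_0(a)\ge\frac1{q+1}-\frac{e^{-m}}m-o(1),\qquad
 |W_j(a)|\le\frac{\gamma_j^m}m+o(1).
\]
Also $D(a)\le e^{-m}+o(1)\le0.05$ at thick profiles. Since $\beta_2=q$,
\eqref{eq:dil1} gives
\[
 \sum_{a\text{ thick}}|v_{2^j}(a)|\le\Bigl(1+\frac1{0.95}\Bigr)q^jN\le2.06\,q^jN
 \qquad(j\ge1).
\]
We have $q\le m^2$, so $qe^{-m}\le9e^{-3}$ and $qe^{-4m/5}\le9e^{-12/5}<1$.
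Therefore
\[
 \sum_{j\ge1}2.06\,q^j\frac{\gamma_j^m}m
 =\frac{2.06\,qe^{-2m}}m\Bigl(1+\frac{qe^{-m}}{1-qe^{-4m/5}}\Bigr)
 \le7.11\,me^{-2m}.
\]
The quantity $(m^2+1)(e^{-m}/m+7.11\,me^{-2m})$ decreases for $m\ge3$ and is
less than $0.7$ at $m=3$. By \eqref{eq:pair}, the total coefficient of $N$ is
thus at most $-0.3/(q+1)+o(1)$.
\end{proof}

\section{Division by a Fej\'er polynomial and the order of the excess}
\label{sec:order}

The remaining weight is removed with the dilations $1,\dots,p-1$, all of which
are coprime to $q$. Put $\tau_k(x)=1+x+\dots+x^{k-1}$ and
\[
 \psi(x)=\sum_{k=1}^{p-1}\Bigl(1-\frac kp\Bigr)x^k,\qquad
 Q=\sum_{i=1}^q\psi(x_i)=\sum_{k=1}^{p-1}\Bigl(1-\frac kp\Bigr)P_k .
\]
Then $\psi(1)=(p-1)/2$, and Fej\'er's identity reads
\begin{equation}\label{eq:fejer}
 \Re\psi(x)+\frac12=\frac{|\tau_p(x)|^2}{2p}\qquad(|x|=1).
\end{equation}
Let $P_{k,S}$ and $Q_S$ be obtained from $P_k$ and $Q$ by setting $x_i=1$ for
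$i\in S$. By \eqref{eq:fejer},
\begin{equation}\label{eq:ReQ}
 \Re Q_S\ge\frac{p|S|-q}2\quad\text{on the closed polydisc}.
\end{equation}
So $Q_S$ is invertible when $|S|>q/p$. This is the source of the exponent in
\eqref{eq:main1}.

For $|S|=m$ we have $e^{-sQ_S}=\prod_{j\notin S}\kappa_s(x_j)$, where
$\kappa_s=e^{-s(\psi+1/2)}$. The next lemma, which is needed only for
\eqref{eq:main2}, is a standard type of stability estimate for convolution
powers; compare \cite{Tho,DS}.

\begin{lemma}\label{lem:kernel}
For $s\ge0$, we have $\|\kappa_s\|_1\le C$ and
$\|\kappa_s\|_\infty+\|\tau_p\kappa_s\|_1\le C(1+s)^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Take a smooth partition of unity on the circle with one
function $\chi$ for each zero $\zeta$ of $\tau_p$, whose support avoids the
other zeros. Write $x=\zeta e^{i\theta}$. The zeros are simple, so
\eqref{eq:fejer} gives $|\kappa_s|\le e^{-cs\theta^2}$ on the support of $\chi$,
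for some $c=c(p)>0$. Integration proves the bound for $\|\kappa_s\|_\infty$.

The $\theta$-derivative of $-s\psi$ at $\theta=0$ is purely imaginary, because
$\Re\psi$ has a minimum there. Choose an integer $\nu$ such that $i\nu$ is
within one of this derivative. The function $h=\chi\kappa_se^{-i\nu\theta}$
satisfies $|h'|\le C(1+s|\theta|)e^{-cs\theta^2}$. Hence
$\|h\|_{L^2}\le Cs^{-1/4}$ and $\|h'\|_{L^2}\le Cs^{1/4}$. Split the Fourier
series of $h$ at frequency $\sqrt s$ and apply Cauchy--Schwarz:
\[
 \sum_k|\hat h(k)|\le C\bigl(s^{1/4}\|h\|_{L^2}+s^{-1/4}\|h'\|_{L^2}\bigr)\le C .
\]
Multiplying $h$ by $\tau_p=O(|\theta|)$ improves both $L^2$ bounds by a factor
$s^{-1/2}$.
\end{proof}

\begin{proposition}[Division on the faces]\label{prop:div}
Let $G$ be admissible and $d\ge p$. Let $f:\Delta_q(d)\to\{0,1\}$ be arbitrary,
and put $V(f)=\sum_{k<p}\|v_k\|_1$. Then
\[
 |\Lambda(G)|\le C\|G\|_*V(f)+O_{q,G}(d^{m-1}).
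\]
If $\widehat G$ vanishes at all balanced points, the last term can be replaced
by $O_{q,G}(d^{m-4/3})$. The constant $C$ does not depend on $G$.
\end{proposition}

\begin{proof}
For a rapid series $U$ in the variables outside $S$,
\begin{gather}
 P_{k,S}UH_S=P_kUH_S+\sum_{i\in S}\tau_k(x_i)UH_{S\setminus\{i\}},\label{eq:comm}\\
 |\Lambda(UH_S)|\le C\|U\|_1\,d^{\max(|S|-1,0)}.\label{eq:triv}
\end{gather}

Consider a term $\Gamma H_S$ with $|S|>m$. By \eqref{eq:ReQ}, $1/Q_S$ is rapid.
Thus $U=\Gamma/Q_S$ is rapid and $\|U\|_t\le C\|\Gamma\|_t$. By
\eqref{eq:comm}, $\Gamma H_S$ equals $QUH_S$ plus terms
$\Gamma'H_{S\setminus\{i\}}$ with $\|\Gamma'\|_t\le C\|\Gamma\|_t$. Note also
that $\|UH_S\|_\infty\le\|U\|_t$. Eliminating the sets $S$ in decreasing order
of size gives
\begin{equation}\label{eq:decomp}
 G=QW+\sum_{|S|\le m}\Gamma_SH_S .
\end{equation}
Here $W$ is admissible, $\|W\|_\infty\le C\|G\|_*$, and
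$\|\Gamma_S\|_t\le C\|G\|_*$ for $|S|=m$. The first assertion follows from
\eqref{eq:pair} and \eqref{eq:triv}.

Suppose now that $\widehat G$ vanishes at balanced points. By \eqref{eq:triv},
we need only improve the estimate for the terms with $|S|=m$. Fix such an $S$,
write $\Gamma=\Gamma_S$, and let
\[
 \Omega=\{z\in\mathbb C^q: z_i=1\ (i\in S),\ \tau_p(z_j)=0\ (j\notin S)\}.
\]
Multiply \eqref{eq:decomp} by $\prod_i(1-x_i)$ and evaluate at a balanced
$z\in\Omega$. Since $Q(z)=0$, we obtain $\Gamma(z)=0$.

If $z\in\Omega$ is not balanced, then Fourier inversion on $\mathbb Z_p$ gives
some $k(z)$ with $1\le k(z)<p$ and $P_{k(z)}(z)\ne0$. Put
\[
 \Theta=\prod_{z\in\Omega\text{ not balanced}}
 \Bigl(1-\frac{P_{k(z),S}}{P_{k(z)}(z)}\Bigr).
\]
Then $1-\Theta=\sum_{k<p}P_{k,S}R_k$ for polynomials $R_k$ that do not depend on
$G$, and $\Gamma\Theta$ vanishes on all of $\Omega$. Divide $\Gamma\Theta$
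successively by $\tau_p(x_j)$ for $j\notin S$. The final remainder has degree
less than $p-1$ in each variable and vanishes on $\Omega$, so it is zero. Hence
$\Gamma\Theta=\sum_{j\notin S}\tau_p(x_j)F_j$ with each $F_j$ rapid.
Lemma~\ref{lem:kernel} now gives, for $T\ge1$,
\begin{equation}\label{eq:rem}
 \|\Gamma\Theta e^{-TQ_S}\|_1=O_{q,G}(T^{-1/2}).
\end{equation}

Let $t'$ be the exponent conjugate to $t$. Interpolation in
Lemma~\ref{lem:kernel} gives $\|\kappa_s\|_{t'}\le C(1+s)^{-1/(2t)}$. There are
$n$ variables outside $S$, and $n/(2t)=5/4$. H\"older's inequality therefore
yields
\[
 \|\Gamma\Theta e^{-sQ_S}\|_\infty\le C\|\Gamma\|_t(1+s)^{-5/4},
\]
which is integrable in $s$. Consequently the identity
\[
 \Gamma=(1-\Theta)\Gamma+Q_S\int_0^T\Gamma\Theta e^{-sQ_S}\,ds
 +\Gamma\Theta e^{-TQ_S}
\]
has the form $\Gamma=\sum_{k<p}P_{k,S}U_k+\Gamma\Theta e^{-TQ_S}$, with
$\|U_k\|_\infty\le C\|\Gamma\|_t$ and $\|U_k\|_1\le CT\|\Gamma\|_1$. Multiply by
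$H_S$ and apply \eqref{eq:comm}, \eqref{eq:pair}, \eqref{eq:triv}, and
\eqref{eq:rem}:
\[
 |\Lambda(\Gamma H_S)|\le C\|\Gamma\|_tV(f)
 +O_{q,G}\bigl(Td^{m-2}+T^{-1/2}d^{m-1}\bigr).
\]
Take $T=d^{2/3}$.
\end{proof}

\begin{theorem}[Order of the excess]\label{thm:order}
Let $q$ be composite, with least prime factor $p$. Then
\[
 0\le\alpha_q(d)-B_q(d)=O_q(d^{q/p-1}).
\]
Along the multiples of $p$, the difference is $\Theta_q(d^{q/p-1})$.
\end{theorem}

\begin{proof}
The lower bounds follow from \eqref{eq:M}, and $q=4$ is covered by \cite{GGR}.
Let $q\ge6$, and let $f$ be the indicator of an independent set $I$.
Lemma~\ref{lem:dil} gives $V(f)\le CN$ for $d\ge p$. Apply
Proposition~\ref{prop:small} with $\eta$ small in terms of $q$, and then
Proposition~\ref{prop:div}. We obtain
\begin{equation}\label{eq:stab}
 |I|-B_q(d)=\Lambda(H)\le-\frac N{40(q+1)}+O_q(d^{m-1}).\qedhere
\end{equation}
\end{proof}

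\section{Prime powers: the exact second term}\label{sec:pp}

Let $q$ be a power of $p$. By \eqref{eq:M},
\[
 X(d):=M_q(d)-B_q(d)=
 \begin{cases}
 \dfrac{q-1}q\dbinom{d/p+m-1}{m-1},&p\mid d,\\[6pt]
 0,&p\nmid d.
 \end{cases}
\]
For perfect sets the matching bound follows from the splitting of power sums
that also defines the Artin--Hasse exponential.

\begin{lemma}[Perfect sets]\label{lem:perfect}
If $f$ is the indicator of a perfect set in $G_q(d)$, then
$\Lambda(H)\le X(d)+q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dil}, $v_k=0$ for all $k<d$ with $p\nmid k$. Write
\[
 H=R\,\exp\sum_{p\nmid k}\frac{P_k}k,\qquad R=\prod_{i=1}^q(1-x_i^p)^{-1/p}.
\]
The degree-$d$ part of $H-R$ is a sum of multiples of $P_k$ with $k<d$ and
$p\nmid k$, together with $P_d/d$ if $p\nmid d$. Hence
$\Lambda(H)\le\Lambda(R)+q$. The coefficients of $R$ are nonnegative, so
\[
 \Lambda(R)\le\Bigl(1-\frac1q\Bigr)[z^d](1-z^p)^{-m}=X(d).\qedhere
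\]
\end{proof}

To treat an arbitrary independent set, we restrict it to translates of
$K\mathbb Z^q$. For suitable large $K$, almost all of these restrictions are
perfect.

\begin{theorem}[Prime-power spreading numbers]\label{thm:pp}
Let $q=p^e$ with $p$ prime and $e\ge2$. There is $\delta=\delta(q)>0$ such that
\[
 \alpha_q(d)=M_q(d)+O_q(d^{q/p-1-\delta}).
\]
\end{theorem}

\begin{proof}
By \cite{GGR} we may assume $q\ge8$, so that $n\ge4$. Put $\ell=2$ if $q$ is odd
and $\ell=3$ if $q$ is even. Then
\[
 \rho:=\beta_\ell/\ell^{\,n}<1,
\]
since $q<2^{2q/3}$ in the first case and $\binom{q+1}2<3^{q/2}$ in the second.
Fix $0<\varepsilon<1$ with
$\varepsilon(q-1)<(1-\varepsilon)\log_\ell(1/\rho)$. Let $d$ be large, and let
$f$ be the indicator of an independent set.

\emph{The comparison weights.} For $K=\ell^j$, put
\[
 \omega_K(x)=\sum_{i=0}^{K-1}x^{pi},\qquad
 Y_K=K^{-n}\Bigl(\frac{\omega_K(x)}{1-x^K}\Bigr)^{\!\otimes}.
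\]
Since $p\nmid K$, the coefficients of $\omega_K/(1-x^K)$ are zero or one, and
they equal one from index $pK$ onward. Thus $Y_K$ is admissible and
\begin{equation}\label{eq:Ynorm}
 \|Y_K\|_*\le CK^{-n}K^{n/t}=CK^{5/2-n}.
\end{equation}
The polynomial $(1-x)\omega_K/(1-x^K)$ takes the value $1$ at $x=1$. At any
other $p$th root of unity $\zeta$, it takes the value
$K(1-\zeta)/(1-\zeta^K)$. The map $\zeta\mapsto\zeta^K$ permutes these roots, so
$\widehat Y_K=1$ at every balanced point.

\emph{Restrictions.} Let $K=\ell^j\le d^{1-\varepsilon}$ with $j\ge1$. Let
$\mathcal B_K$ be the set of $b\in\{0,p,\dots,(K-1)p\}^q$ with
$|b|\equiv d\pmod K$. It has $K^{q-1}$ elements. For $b\in\mathcal B_K$, put
\[
 d_b=\frac{d-|b|}K=\frac dK+O_q(1),\qquad
 f_b(a)=f(b+Ka)\quad(a\in\Delta_q(d_b)).
\]
Note that $p\mid d_b$ exactly when $p\mid d$. For every series $F$,
\[
 \Lambda_f\bigl(\omega_K^\otimes\cdot F(x_1^K,\dots,x_q^K)\bigr)
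 =\sum_{b\in\mathcal B_K}\Lambda_{f_b}(F).
\]
Since $\omega_{K\ell}(x)=\omega_K(x)\omega_\ell(x^K)$, this gives
\begin{equation}\label{eq:rescale}
 \Lambda_f(Y_K)=K^{-n}\sum_b\Lambda_{f_b}(H),\qquad
 \Lambda_f(Y_{K\ell})=K^{-n}\sum_b\Lambda_{f_b}(Y_\ell).
\end{equation}
The function $v_k$ attached to $f_b$ is $a\mapsto v_{kK}(b+Ka)$, and the map
$(b,a)\mapsto b+Ka$ is injective. By Lemma~\ref{lem:dil},
\begin{equation}\label{eq:Vb}
 \sum_bV(f_b)\le\sum_{k<p}\|v_{kK}\|_1\le C\beta_\ell^{\,j}N .
\end{equation}

The series $\widehat H-\widehat Y_\ell$ vanishes at balanced points. Apply
Proposition~\ref{prop:div} to $H-Y_\ell$ and each $f_b$. By \eqref{eq:rescale}
and \eqref{eq:Vb},
\begin{equation}\label{eq:step}
 |\Lambda_f(Y_K-Y_{K\ell})|\le C\rho^jN+CK^{m-1}(d/K)^{m-4/3}
 =C\rho^jN+Cd^{m-1}(K/d)^{1/3}.
\end{equation}

\emph{The last scale.} Let $K_1=\ell^{j_1}$ be the largest power of $\ell$ not
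exceeding $d^{1-\varepsilon}$. By \eqref{eq:Vb}, at most $C\beta_\ell^{\,j_1}N$
of the functions $f_b$, $b\in\mathcal B_{K_1}$, fail to be perfect. Their total
contribution to $\Lambda_f(Y_{K_1})$ in \eqref{eq:rescale} is at most
$C\rho^{j_1}(d/K_1)^{q-1}N$. By the choice of $\varepsilon$, this is $o(1)N$ as
$d\to\infty$. By Lemma~\ref{lem:perfect}, the perfect ones contribute at most
\[
 K_1^{m-1}\max_b\,(X(d_b)+q)\le X(d)+O_q(K_1d^{m-2}).
\]
Summing \eqref{eq:step} over $j_0\le j<j_1$ therefore gives, for any fixed
$K_0=\ell^{j_0}$ with $j_0\ge1$,
\begin{equation}\label{eq:chain}
 \Lambda_f(Y_{K_0})\le X(d)+(C\rho^{j_0}+o(1))N+O_q(d^{m-1-\varepsilon/3}).
\end{equation}

\emph{The first scale.} Take $G$ from Proposition~\ref{prop:small}. The series
$\widehat G-\widehat Y_{K_0}$ vanishes at balanced points.
Proposition~\ref{prop:div}, the bound $V(f)\le CN$, and \eqref{eq:Ynorm} give
\[
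 \Lambda_f(G)\le\Lambda_f(Y_{K_0})+C(\eta+K_0^{5/2-n})N
 +O_{q,\eta,K_0}(d^{m-4/3}).
\]
Combine this with \eqref{eq:small} and \eqref{eq:chain}. Fix $\eta$ small and
$j_0$ large, both in terms of $q$ alone. For large $d$ the total coefficient of
$N$ is then negative, and
\[
 \Lambda_f(H)\le X(d)+O_q(d^{m-1-\varepsilon/3}).
\]
The additive code supplies the lower bound.
\end{proof}

\section{Nonadditive codes and the failure of exact optimality}
\label{sec:counter}

Suppose that $\gcd(d,q)=1$. Then $M_q(d)=B_q(d)$, and every abelian label group
of order $q$ has all its fibers of this size. Indeed, a character of order $k>1$
contributes $[z^d](1-z^k)^{-q/k}=0$. We construct larger codes in these degrees.
The constructions adapt Phelps's product construction \cite{Phe} and Vasil'ev's
switching \cite{Vas} from the theory of perfect binary codes.

Let $q=hb$, and split the coordinates into $h$ blocks of size $b$. For
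$s\in\Delta_h(d)$, let $\Delta_s$ be the set of profiles with block sums
$s_1,\dots,s_h$. Label the coordinates of each block by $\mathbb Z_b$. A largest
fiber of the total checksum is an independent subset of $\Delta_s$ of size at
least $|\Delta_s|/b$.

\begin{lemma}\label{lem:blocks}
If $I_s\subseteq\Delta_s$ is independent for every $s$, then
$\alpha_q(d)\ge\frac1h\sum_s|I_s|$.
\end{lemma}

\begin{proof}
Adjacent profiles have equal or adjacent vectors of block sums. Color $G_h(d)$
properly with $h$ colors. The union of the sets $I_s$ over any one color class
is then independent.
\end{proof}

\begin{proposition}[A polynomial gain]\label{prop:poly}
Let $p$ be the least prime factor of $q$, let $p'$ be another prime factor, and
suppose that $q>pp'$. If $\gcd(d,q)=1$, then
\[
 \alpha_q(d)\ge M_q(d)+\frac{p-1}q\,[z^d]\,(1-z^p)^{-(q/p-p')}(1-z^{p'})^{-p}.
\]
The last term is asymptotic to a positive multiple of $d^{\,q/p-p'+p-1}$.
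\end{proposition}

\begin{proof}
Take $b=pp'$, so that $h\ge2$. Let $\sigma'$ be the total checksum of the first
$h-1$ blocks, and let $\sigma''$ be the checksum of the last block. An edge
inside $\Delta_s$ changes exactly one of them. Hence, for any permutation $\pi$
of $\mathbb Z_b$, the equation $\sigma'=\pi(\sigma'')$ defines an independent
subset of $\Delta_s$.

Suppose that $p$ divides $s_1,\dots,s_{h-1}$ and that $p'\mid s_h$. Since
$\gcd(d,q)=1$, we have $p\nmid s_h$, and $p'\nmid s_j$ for some $j<h$. On block
$j$, a character of order $k$ has sum $[z^{s_j}](1-z^k)^{-b/k}$. So among
nontrivial characters, only those of order $p$ contribute to the distribution of
$\sigma'$, and only those of order $p'$ contribute to that of $\sigma''$. The
numbers of choices with $\sigma'=r$ and with $\sigma''=r$ therefore exceed their
respective averages by
\[
 \frac{A'}b\,(p\,\mathbf 1_{p\mid r}-1)\qquad\text{and}\qquad
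 \frac{A''}b\,(p'\,\mathbf 1_{p'\mid r}-1),
\]
where
\[
 A'=\prod_{j<h}\binom{s_j/p+p'-1}{p'-1},\qquad A''=\binom{s_h/p'+p-1}{p-1}.
\]
Choose $\pi$ to map the $p$ multiples of $p'$ into the $p'$ multiples of $p$.
Then
\[
 \sum_r(p\,\mathbf 1_{p\mid\pi(r)}-1)(p'\,\mathbf 1_{p'\mid r}-1)=b(p-1),
\]
so the independent set has size $|\Delta_s|/b+(p-1)A'A''/b$.

For all other $s$, use a set of size at least $|\Delta_s|/b$.
Lemma~\ref{lem:blocks} gives the inequality. The generating function has a pole
of order $q/p-p'+p$ at $z=1$, and its other poles have smaller order.
\end{proof}

\begin{proposition}[Powers of two]\label{prop:eight}
If $q=2^e$ with $e\ge3$, and $d\ge3$ is odd, then $\alpha_q(d)\ge M_q(d)+1$.
\end{proposition}

\begin{proof}
It suffices to treat $q=8$. For larger $q$, apply Lemma~\ref{lem:blocks} with
$b=8$, using the improved code for $s=(d,0,\dots,0)$, and recall that $M_q(d)$
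is an integer.

Write profiles as monomials in $x_0,\dots,x_7$, and label $x_i$ by the binary
expansion of $i$ in $\mathbb F_2^3$. Use the blocks $\{0,1\}$, $\{2,3\}$,
$\{4,5\}$, and $\{6,7\}$. The block sums $s$ determine the checksum modulo the
label $001$. Call $s$ \emph{active} if this residue is zero. No two active
vectors are adjacent. We may thus choose checksum $000$ or $001$ separately for
each active $s$ and obtain an independent set.

Choose $001$ for
\[
 s=(d-k-2,k,2,0)\quad\text{and}\quad s=(d-k-2,k,0,2),\qquad k=2,4,\dots,d-3,
\]
and choose $000$ otherwise. In each displayed case the first block sum is odd,
so the two choices have equal size. The resulting code therefore has $M_8(d)$
words.

From now on we omit the power of $x_0$, which is determined by the degree. Put
\[
 \mathcal U=\{x_4x_5,\,x_6x_7\},\qquad \mathcal V=\{x_4x_6,\,x_5x_7\},
\]
and let $i$ range over $\{1,2,4,5,6,7\}$. The code contains all words in the
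left column below. Replace them by the words in the right column:
\[
\begin{array}{l|l}
 \text{removed}&\text{inserted}\\ \hline
 x_2^k\,\mathcal U,\ \ k=2,4,\dots,d-3&x_2^k\,\mathcal U,\ \ k=3,5,\dots,d-2\\
 x_2^k\,\mathcal V,\ \ k=1,3,\dots,d-2&x_2^k\,\mathcal V,\ \ k=2,4,\dots,d-3\\
 x_i^k,\ \ k=2,4,\dots,d-1&x_i^k,\ \ k=3,5,\dots,d\\
 x_1x_4x_5&x_2x_4x_5,\ \ x_2x_7,\ \ x_1x_5,\ \ x_4x_6
\end{array}
\]
The four rows change the size by $0$, $-2$, $0$, and $+3$.

In this notation a word $\mu$ covers the anchors $\mu/x_j$ with $x_j\mid\mu$,
and it also covers $\mu$ itself if $\deg\mu<d$. The removal frees the anchors
$x_4x_5$ and $x_1x_5$, together with the four families
\begin{gather*}
 x_2^k\,\mathcal U\quad(1\le k\le d-3),\qquad
 x_2^k\,\mathcal V\quad(0\le k\le d-3),\\
 x_2^kx_j\quad(4\le j\le7,\ 1\le k\le d-2),\qquad
 x_i^k\quad(1\le k\le d-1).
\end{gather*}
The first three rows of inserted words cover exactly those members of these
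families in which $k$ exceeds its stated lower limit, each once. The last four
words cover, respectively,
\[
 \{x_2x_4x_5,\,x_4x_5,\,x_2x_4,\,x_2x_5\},\quad
 \{x_2x_7,\,x_2,\,x_7\},\quad\{x_1x_5,\,x_1,\,x_5\},\quad\{x_4x_6,\,x_4,\,x_6\},
\]
where the first anchor is absent if $d=3$. These anchors are distinct and still
free. The new code is therefore independent and has $M_8(d)+1$ words.
\end{proof}

\begin{theorem}[Failure of additive optimality]\label{thm:false}
Suppose that $q$ has at least three prime factors, counted with multiplicity,
and is not a power of an odd prime. Then $\alpha_q(d)>M_q(d)$ for all
sufficiently large $d$ coprime to $q$.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:eight} if $q$ is a power of two, and
Proposition~\ref{prop:poly} otherwise.
\end{proof}

\section{The basic weight at fixed degree}\label{sec:fixed}

The decomposition \eqref{eq:D} is also effective when $q$ grows.

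\begin{proposition}\label{prop:fixed}
For all $q\ge2$ and $d\ge2$,
\[
 0\le\alpha_q(d)-B_q(d)\le
 \Bigl(1-\frac1q\Bigr)[z^d]\exp\Bigl(q\sum_{k\ge2}\frac{z^k}k\Bigr)
 =O_d(q^{\lfloor d/2\rfloor}).
\]
If $d$ is even and $q$ is a power of two, then
$\alpha_q(d)=M_q(d)+O_d(q^{d/2-1})$.
\end{proposition}

\begin{proof}
For an independent set, \eqref{eq:pair} and \eqref{eq:D} give
\[
 \Lambda(H)\le\Lambda(D)\le\Bigl(1-\frac1q\Bigr)\sum_{|a|=d}D(a).
\]
The sum is the displayed coefficient, a polynomial in $q$ of degree
$\lfloor d/2\rfloor$. For even $d$ its leading term is $(q/2)^{d/2}/(d/2)!$. By
\eqref{eq:M}, this is also the leading term of $M_q(d)-B_q(d)$ when $q$ is a
power of two.
\end{proof}

This proves the error bound $O_d(q^{d-k-2})$ for $d\ge2k+3$ that is predicted by
the defect hierarchy in \cite[Section~9]{Z}. It does not address the particular
recursive weights proposed there.

\section{Concluding remarks and consequences for multiset codes}\label{sec:end}

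In coding terms, anchors are the outputs of one deletion, and independent sets
are the codes that correct it. Theorem~\ref{thm:order} shows that over a
composite alphabet no code beats the average checksum class by more than a
factor $1+O_q(d^{-(q-q/p)})$. For $q\ge6$, inequality \eqref{eq:stab} also shows
that an optimal code leaves only $O_q(d^{q/p-1})$ of the $\Theta_q(d^{q-1})$
outputs unused. Over prime-power alphabets, Theorem~\ref{thm:pp} shows that the
field checksum is optimal through the second term. Theorem~\ref{thm:false} shows
that for most alphabets the exact optimum is not additive, so no family of local
tiles can certify Conjecture~\ref{conj} in general.

\paragraph{Open problems.}
We have not determined $\alpha_q(d)$ exactly for any new alphabet, and three
questions remain. The first is whether the coefficient of $d^{q/p-1}$ agrees
with that of $M_q(d)$ when $q$ is not a prime power. If it does,
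Proposition~\ref{prop:poly} shows that the error can still have order
$d^{q/2-2}$ when $6\mid q$ and $q>6$. The second is whether
Conjecture~\ref{conj} holds for products of two distinct primes and for proper
powers of odd primes, beginning with $q=6$ and $q=9$. The third is whether
$\alpha_q(d)=M_q(d)$ for $q=p^e$ and all large multiples $d$ of $p$, a range
that our counterexamples do not reach.

\end{document}
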